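\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bH}{\mathbf H}
\newcommand{\bn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sM}{\mathsf M}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\id}{\mathrm{Id}}

\title[Free boundary MHD under a Lipschitz bound]{Well-posedness of the free boundary MHD equations under a scale invariant Lipschitz bound}
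\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ifrim, Pineau, Tataru and Taylor proved that the free boundary incompressible ideal MHD equations are well-posed at Sobolev regularity $s>\frac d2+1$, for a time determined by the Sobolev norm of the data. They conjectured that H\"older norms suffice to continue the solution. We show, in every dimension, that well-posedness persists as long as the surface stays in a collar, the Taylor coefficient is bounded below, and $\nabla(v,B)\in L^1_tL^\infty_x$. This proves the conjecture at its scale invariant endpoint and removes all its other norm hypotheses. For smooth solutions with $\nabla(v,B)\in L^p_tL^\infty_x$, $p>1$, the collar condition can be replaced by the absence of self-intersection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider a perfectly conducting, inviscid, incompressible fluid filling a bounded connected domain $\Omega_t\subset\R^d$, $d\ge2$, with boundary $\Gamma_t$ and outer unit normal $n$. Write $D_t=\partial_t+v\cdot\nabla$ and $\nabla_B=B\cdot\nabla$. The velocity $v$, magnetic field $B$ and total pressure $P$ satisfy
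\begin{equation}\label{mhd}
D_tv-\nabla_BB+\nabla P=0,\qquad D_tB=\nabla_Bv,\qquad \dv v=\dv B=0\qquad\text{in }\Omega_t.
\end{equation}
The surface moves with the fluid, so that $D_t$ is tangent to it, and
\begin{equation}\label{bc}
P=0,\qquad B\cdot n=0\qquad\text{on }\Gamma_t.
\end{equation}
At each time, $P$ is determined by $\Delta P=\tr(\nabla B)^2-\tr(\nabla v)^2$ and \eqref{bc}. We always assume the \emph{Taylor sign condition}
\[
a:=-\nabla P\cdot n>0\qquad\text{on }\Gamma_t.
\]
This problem is known to be well-posed for a short time. Our aim is to find out what limits the interval of well-posedness.

\subsection{The structure of the equations}
Let $W^\pm=v\pm B$ be the Els\"asser variables, and set $D^\pm=\partial_t+W^\pm\cdot\nabla$ and $U^\pm=\nabla_BW^\pm$. We write $W$ and $U$ for the pairs. Both $D^\pm$ are tangent to the moving surface, and \eqref{mhd} becomes
\begin{equation}\label{els}
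D^\mp W^\pm=-\nabla P,\qquad \dv W^\pm=0.
\end{equation}
In particular $[D^+,D^-]=0$. Since $2\nabla_B=D^+-D^-$, we also have
\begin{equation}\label{Ueq}
D^\pm W^\pm=-\nabla P\pm2U^\pm,\qquad D^\pm B=U^\pm,\qquad
D^\mp U^\pm=-\nabla(\nabla_BP)+\partial_kP\,\nabla B_k .
\end{equation}

\subsection{Scaling and function spaces}
The scaling $W\mapsto\lambda^{-1/2}W(\lambda^{1/2}t,\lambda x)$ preserves the equations and the size of $a$. It also preserves
\begin{equation}\label{crit}
\|\nabla W\|_{L^1_tL^\infty_x},\qquad \|W\|_{L^\infty_t\dot C^{1/2}_x},\qquad \|U\|_{L^\infty_{t,x}},\qquad \|\Gamma\|_{L^1_t\dot C^{3/2}_x}.
\end{equation}
We will see that only the first of these has to be assumed finite.

We use the setting of \cite{IPTT}. Let $\Gamma_*$ be the smooth boundary of a bounded connected domain, let $\nu$ be a smooth outward transversal field on it, and let $0<\epsilon\le\frac14$. The collar $\Lambda(\delta)$ consists of the graphs $\Gamma=\{z+\eta_\Gamma(z)\nu(z):z\in\Gamma_*\}$ with $\|\eta_\Gamma\|_{C^{1,\epsilon}}<\delta$. Norms of $\Gamma$ are those of $\eta_\Gamma$. We fix a small $\delta_*$ and put $\Lambda_*=\Lambda(\delta_*)$ and $2\Lambda_*=\Lambda(2\delta_*)$.

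\begin{definition}[State spaces]
Let $s>\frac d2+1$. The space $\cH^s$ consists of the triples $u=(v,B,\Gamma)$ such that $\Gamma\in2\Lambda_*$ is of class $H^s$, the fields $v,B\in H^s(\Omega)$ are divergence free, $B\cdot n=0$, and $a>0$. The space $\bH^s$ of \cite{IPTT} consists of those $u\in\cH^s$ with $U\in H^{s-1/2}(\Omega)$. We set
\[
\|u\|_{\cH^s}=\|W\|_{H^s}+\|\Gamma\|_{H^s},\qquad \|u\|_{\bH^s}=\|u\|_{\cH^s}+\|U\|_{H^{s-1/2}}.
\]
\end{definition}

\subsection{Historical remarks}
A priori estimates for this problem go back to Hao and Luo \cite{HL}. Solutions of high regularity were constructed by Gu and Wang \cite{GW} and by Liu and Xin \cite{LX}. Ifrim, Pineau, Tataru and Taylor \cite[Theorem 1.9]{IPTT} proved Hadamard well-posedness in $\bH^s$ for all $s>\frac d2+1$, on a time interval determined by the $\bH^s$ norm. Recently Hao and Yang \cite{HY} proved local well-posedness in $\cH^s$ for $d=3$, $\frac52<s<4$ and domains diffeomorphic to a ball.

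Without a boundary, continuation is governed by pointwise norms \cite{BKM,CKS}. For the free boundary Euler equations, criteria involving the curvature were obtained in \cite{WZZZ,Gin}. The criterion of \cite{Euler} is almost scale invariant: it asks for $v\in L^\infty C^{1/2+\epsilon}\cap L^1W^{1,\infty}$ and $\Gamma\in L^1C^{3/2}$, in a collar. For free boundary MHD, the criterion of Fu, Hao, Yang and Zhang \cite{FHYZ} requires bounds on the second fundamental form and the pressure, among other quantities. That of \cite[Theorem 1.11]{IPTT} requires a bound in $\bH^s$. For the problem with surface tension see \cite{HY2,LY}.

Conjecture 1.12 of \cite{IPTT} asserts that, for some $p\in[1,\infty]$, an $\bH^s$ solution which stays in the collar with $a$ bounded below can be continued if
\begin{equation}\label{conj}
\|u\|_{L^\infty([0,T);\mathbf C^{1/2+\epsilon})}+\|u\|_{L^p([0,T);\mathbf C^1)}<\infty .
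\end{equation}
Here $\mathbf C^\alpha$ is the H\"older counterpart of $\bH^\alpha$, so it measures $W$, $U$ and $\Gamma$. The authors single out $p=1$ as the strongest case and leave open whether it is true.

\subsection{Overview of the main results}
Our main theorem shows that the interval of well-posedness is governed by the first norm in \eqref{crit}.

\begin{theorem}[Well-posedness under a Lipschitz bound]\label{t:main}
Let $d\ge2$ and $s>\frac d2+1$, and let $\mathcal X^s$ be either $\bH^s$ or $\cH^s$. Let $u_0\in\mathcal X^s$ with $\Gamma_0\in\Lambda_*$.
\begin{enumerate}
\item[(i)] There is a unique solution $u\in C([0,T_0];\mathcal X^s)$, where $T_0>0$ depends only on $\|u_0\|_{\cH^s}$, the initial lower bound for $a$, and the collar.
\item[(ii)] Suppose that the solution exists on $[0,T)$, $T<\infty$, that $\Gamma_t\in\Lambda_*$ and $a\ge a_*>0$ there, and that
\begin{equation}\label{lip}
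\int_0^T\|\nabla(v,B)\|_{L^\infty(\Omega_t)}\,dt<\infty .
\end{equation}
Then it extends to $C([0,T'];\mathcal X^s)$ for some $T'>T$. If $u_{0,\ell}\to u_0$ in $\mathcal X^s$, then the corresponding solutions exist on $[0,T']$ for large $\ell$ and converge to $u$ in $C([0,T'];\mathcal X^s)$.
\end{enumerate}
\end{theorem}

The point of the theorem is (ii); part (i) supplies the solutions to which it applies. Since \eqref{conj} implies \eqref{lip}, the conjecture holds with $p=1$. No uniform H\"older bound on $W$, no bound on $U$, and no bound on $\Gamma$ beyond the collar condition is needed. Behind this is the following estimate, whose norms are defined in Section \ref{s:not}.

\begin{theorem}[A priori bound]\label{t:apriori}
Let $s>\frac d2+1$ and let $u$ be a smooth solution on $[0,T]$, with $\Gamma_t\in2\Lambda_*$ and $a\ge a_*>0$. Then, for both choices of $\mathcal X^s$,
\[
\sup_{0\le t\le T}\|u(t)\|_{\mathcal X^s}\le\big(2+\|u(0)\|_{\mathcal X^s}\big)^C .
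\]
The exponent $C$ depends only on $s$, the collar, $a_*$, and upper bounds for
\[
T,\qquad \int_0^T\|\nabla W\|_{L^\infty}dt,\qquad \|W(0)\|_{B^{1/2}_{\infty,2}},\qquad \|U(0)\|_{\bmo}.
\]
\end{theorem}

With slightly more integrability in time, no bound on the geometry has to be assumed.

\begin{theorem}[Breakdown of smooth solutions]\label{t:break}
Let $u$ be a smooth solution satisfying the Taylor sign condition, not restricted to any collar, whose maximal time of existence $T$ is finite. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] the distance between two distinct boundary particles tends to $0$ as $t\to T$;
\item[(b)] $\inf_{t<T}\min_{\Gamma_t}a=0$;
\item[(c)] $\int_0^T\|\nabla(v,B)\|_{L^\infty}^p\,dt=\infty$ for every $p>1$.
\end{enumerate}
\end{theorem}

We do not know whether $p=1$ is allowed in (c) when there is no collar.

\subsection{Outline of the paper}
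Section \ref{s:not} fixes notation and lists the results we quote. Section \ref{s:point} recovers the last three quantities in \eqref{crit}, or substitutes for them, from the first.
\begin{itemize}
\item The $B^{1/2}_{\infty,2}$ norm of $W$ and the supremum of $\nabla P$ control each other, with a small constant in one direction. Hence both stay bounded.
\item The equation for $U$ closes in $\bmo$ with no logarithmic loss. This controls the magnetic contribution to $D_ta$, which at first sight is quadratic in $\|\nabla W\|_{L^\infty}$.
\item Integrating $D^+D^-x=an$ over a characteristic rectangle bounds the oscillation of $n$ at scale $\tau^2$ by the integral of $\|\nabla W\|_{L^\infty}$ over a time $2\tau$.
\end{itemize}
Section \ref{s:energy} proves energy estimates, one frequency at a time, which are linear in a pointwise control parameter. Section \ref{s:cont} combines these results by the logarithmic argument of Beale, Kato and Majda \cite{BKM}. Section \ref{s:rough} passes to rough solutions. Appendix \ref{s:app} contains the calculus inequalities.

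Several tools are borrowed. Our energy is a localized form of the linearized energy in \cite[Section 2]{IPTT}. It uses Alinhac's good unknown \cite{Al} in regularizing coordinates, as in \cite{MR}, and Tao's frequency envelopes \cite{Tao}. The coordinates come from a partial hodograph transform \cite{KN}. Proposition \ref{p:A} is a form of the trace method in real interpolation \cite{BL}. Lemma \ref{l:div} uses the Jacobian structure in the spirit of \cite{BN}, and Lemma \ref{l:bmo} is related to the endpoint div-curl lemma of \cite{ART}.

\section{Notation and function spaces}\label{s:not}

\subsection{Domains}
We write $\|\cdot\|_{C^0}$ and $\|\cdot\|_{C^1}$ for the norms of $L^\infty$ and $W^{1,\infty}$, and $C^{1+\alpha}=C^{1,\alpha}$. A connected domain $\Omega$ is \emph{$K$-regular} if its diameter is at most $K$ and, in suitable orthonormal coordinates centered at any boundary point, $\Omega\cap(-K^{-1},K^{-1})^d$ is the subgraph of a function of $C^{1,\epsilon}$ norm at most $K$. All domains in a collar are $K$-regular for a single $K$. Implicit constants may always depend on $d,s,\epsilon,K$. In a $K$-regular domain the intrinsic and Euclidean distances are comparable. Unless we say otherwise, functions are extended to $\R^d$ by Stein's operator \cite{St}.

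Let $\omega_f$ be the modulus of continuity of $f$ on $\Omega$, and put
\[
[f]^2=\int_0^\infty\omega_f(r)^2\,\frac{dr}{r^2},\qquad \|f\|_{B^{1/2}_{\infty,2}}=\|f\|_{L^\infty}+[f].
\]
This norm is equivalent to that of $(L^\infty,W^{1,\infty})_{1/2,2}$, and it dominates the $C^{1/2}$ norm. With $\Omega(x,r)=\{x'\in\Omega:|x'-x|<r\}$, put
\[
\osc(f;x,r)=\inf_{c}r^{-d/2}\|f-c\|_{L^2(\Omega(x,r))},\qquad
\|f\|_{\bmo}=\|f\|_{L^2}+\sup_{x\in\Omega,\,r>0}\osc(f;x,r).
\]

Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian, and set $\cT=\nabla\Delta^{-1}\dv$ and $\rho=\Delta^{-1}1$. We use the following classical facts in $K$-regular domains; see \cite[Section 8.11]{GT} and, for Hopf's lemma, \cite{Wid}.
\begin{enumerate}
\item[(E1)] $\cT$ is bounded on $L^2$ and on $C^\alpha$ for $0<\alpha\le\epsilon$.
\item[(E2)] Let $h$ be harmonic in $\Omega(x,r)$, $r\lesssim1$, and vanish on the adjacent part of $\Gamma$. Then on $\Omega(x,r/2)$ the quantity $\|\nabla h\|_{L^\infty}+r^\epsilon\|\nabla h\|_{\dot C^\epsilon}$ is bounded by a constant times either of $r^{-1}\|h\|_{L^\infty}$ and $r^{-d/2}\|\nabla h\|_{L^2}$.
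\item[(E3)] Harmonic extension is bounded on $C^0$ and $C^{1,\epsilon}$, and hence on $C^{1/2}$.
\item[(E4)] $\|\rho\|_{C^{1,\epsilon}}\lesssim1$, and $\partial_n\rho\gtrsim1$ on $\Gamma$.
\end{enumerate}

\subsection{Frequency envelopes}
Let $\Delta_j$ and $S_j=\sum_{k\le j}\Delta_k$, $j\ge0$, be the inhomogeneous Littlewood--Paley operators, with $S_{-1}=0$. An \emph{envelope} is a sequence with $0<c_j\le c_0=1$ and $c_j\le2^{|j-k|/8}c_k$. Given one, we set
\[
\|f\|_{X^\sigma}=\sup_j\,2^{j\sigma}c_j^{-1}\|\Delta_jf\|_{L^2},
\]
and define $X^\sigma$ on a domain by restriction. All indices $\sigma$ will lie in $[\frac14,s+1]$, and all estimates are uniform in the envelope. We write $F_j=O_\sigma(M)$ if $\|F_j\|_{L^2}\lesssim c_j2^{-j\sigma}M$ for all $j$. For an integer $k\ge s+2$ we have
\begin{equation}\label{approx}
\|f\|_{X^\sigma}\approx\sup_j\,2^{j\sigma}c_j^{-1}\inf_{f_j}\big(\|f-f_j\|_{L^2}+2^{-jk}\|f_j\|_{H^k}\big),
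\end{equation}
and $f_j=S_jf$ is a nearly optimal choice. By summing over frequencies, a linear estimate valid in $H^{\sigma\pm1/4}$ is valid in $X^\sigma$. This applies to extensions, traces and constant coefficient elliptic estimates. We also have
\begin{equation}\label{interp}
\|f\|_{X^{\sigma-\epsilon}}\le\mu\|f\|_{X^\sigma}+C_\mu\|f\|_{L^2}\qquad(\mu>0).
\end{equation}

Norms of a $K$-regular boundary are defined through its local graph functions. By Lemma \ref{l:prod}, any two finite atlases with controlled sizes and overlaps give comparable values of $1+\|\Gamma\|_{X^s}$, and so do collar coordinates.

\subsection{Convergence of states}
On $\bH^s$ we use the topology of \cite[Section 3]{IPTT}. We say that $u_\ell\to u$ in $\cH^s$ if $\eta_{\Gamma_\ell}\to\eta_\Gamma$ in $H^s$ and $\|W_\ell-\tilde W\|_{H^s(\Omega_\ell)}\to0$, where $\tilde W\in H^s(\R^d)$ extends $W$. The choice of extension does not matter, because an $H^s$ function vanishing on $\Omega$ is a limit of functions vanishing near $\overline\Omega$. Convergence in $C([0,T];\cH^s)$ means that $u_\ell(t_\ell)\to u(t)$ whenever $t_\ell\to t$.

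If the envelope is square summable, a bounded set of $X^s(\R^d)$ with supports in a fixed ball is precompact in $H^s$. This gives the following principle.
\begin{enumerate}
\item[(C)] Let $\sum c_j^2<\infty$ and let $u_\ell$ be bounded in $X^s$. If $\eta_{\Gamma_\ell}\to\eta_\Gamma$ uniformly and $W_\ell\to W$ locally uniformly, then $u_\ell\to u$ in $\cH^s$.
\end{enumerate}
Conversely, a convergent sequence has a subsequence which is bounded in one such $X^s$. Indeed, choose the subsequence so that the graph functions and suitable extensions converge summably fast in $H^s$. The suprema of their dyadic $H^s$ norms are then square summable, so they lie below a multiple of a square summable envelope.

\subsection{Quoted results}
From \cite{IPTT} we use the following statements, where $s>\frac d2+1$.
\begin{enumerate}
\item[(Q1)] (Theorems 1.9 and 1.11.) The problem is Hadamard well-posed in $\bH^s$, for a time depending on the $\bH^s$ norm and the lower bound for $a$. An $\bH^\sigma$ solution, $\sigma\ge s$, can be continued while it stays in the collar, $a$ is bounded below, and its $\bH^s$ norm is bounded. In particular, smooth data have smooth solutions.
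\item[(Q2)] (Theorem 1.6.) Solutions in a collar which satisfy the Taylor sign condition are unique if $\|W\|_{C^{1/2+\epsilon}}\in L^\infty_t$ and $\|W\|_{C^1}+\|\Gamma\|_{C^{3/2}}+\|D^\pm P\|_{C^1}\in L^1_t$.
\item[(Q3)] (Section 7.1.) Every state in $\bH^s$ is a uniform limit of smooth states which are bounded in $\bH^s$.
\end{enumerate}

\section{Pointwise bounds}\label{s:point}

In this section and the next, $u$ is a smooth solution on $[0,T]$ with $K$-regular domains. We fix $s>\frac d2+1$ and an envelope, and set
\begin{gather*}
b=1+\|\nabla W\|_{L^\infty},\qquad A=\|W\|_{B^{1/2}_{\infty,2}},\qquad \cM=2+\|W\|_{X^s}+\|\Gamma\|_{X^s},\\
\cB=1+\|W\|_{C^1}+\|\Gamma\|_{C^{3/2}}+\sum_\pm\big(\|\nabla D^\pm P\|_{L^\infty}+\|\nabla D^\pm\rho\|_{L^\infty}\big).
\end{gather*}
The flows of $W^\pm$ map $\Omega_{t'}$ onto $\Omega_t$, preserve volume, and are bi-Lipschitz with constant $\exp(C|\int_{t'}^tb|)$.

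\subsection{The pressure equations}
Consider the symmetric multilinear forms
\[
\cJ_2(f,g)=\sum_{i,k}\det\frac{\partial(f_i,g_k)}{\partial(x_i,x_k)},\qquad
\cJ_3(f,g,h)=\sum_{i,k,l}\det\frac{\partial(f_i,g_k,h_l)}{\partial(x_i,x_k,x_l)}.
\]
For arbitrary vector fields, each is the divergence of a multilinear expression in which one argument, of our choice, is not differentiated. Since $\dv W^\pm=0$,
\[
\Delta P=-\tr(\nabla W^+\nabla W^-)=\cJ_2(W^+,W^-),\qquad
2\tr\big((\nabla W^\pm)^2\nabla W^\mp\big)=\cJ_3(W^\pm,W^\pm,W^\mp).
\]
Put $\mathsf S^\pm=\nabla W^\pm+(\nabla W^\pm)^T$. Then $\Delta D^\pm f=D^\pm\Delta f+\dv(\mathsf S^\pm\nabla f)$. Using \eqref{els}, \eqref{Ueq} and $\tr(\nabla F\nabla W^\pm)=\dv(F\cdot\nabla W^\pm)$, we find
\begin{equation}\label{DP}
\begin{split}
\Delta D^\pm\rho&=\dv(\mathsf S^\pm\nabla\rho),\\
\Delta D^\pm P&=\dv\big(\mathsf S^\pm\nabla P+2\nabla P\cdot\nabla v\mp2U^\pm\cdot\nabla W^\mp\big)+\cJ_3(W^\pm,W^\pm,W^\mp).
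\end{split}
\end{equation}
Both $D^\pm\rho$ and $D^\pm P$ vanish on $\Gamma$. Note that $\Delta D^\pm P$ is the divergence of a polynomial in $W,\nabla W,\nabla P$.

Fix $0<\theta\le\epsilon$ with $\theta<s-\frac d2-1$. By Sobolev embedding, (E1) and $\nabla P=-\cT(W^+\cdot\nabla W^-)$, we have the crude bounds
\begin{equation}\label{crude}
\|W\|_{C^{1+\theta}}+\|\Gamma\|_{C^{3/2+\theta}}\lesssim\cM,\qquad
\|\nabla P\|_{C^\theta}+\|\nabla D^\pm P\|_{C^\theta}+\|\nabla D^\pm\rho\|_{C^\theta}+\cB\lesssim\cM^3 .
\end{equation}
Sharper bounds require a better choice of divergence form.

\begin{lemma}\label{l:div}
We can write $\Delta P=\dv g$ and $\cJ_3(W^\pm,W^\pm,W^\mp)=\dv h^\pm$, where
\[
\|g\|_{L^\infty}\lesssim A^2,\qquad \|g\|_{C^{1/2}}\lesssim A\|W\|_{C^1},\qquad \|g\|_{X^{s-1/2}}\lesssim A\|W\|_{X^s},\qquad \|h^\pm\|_{L^\infty}\lesssim A^2\|W\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Extend $W$ to $\R^d$. The sequences $2^{j/2}\|\Delta_jW\|_{L^\infty}$ and $2^{-j/2}\|\nabla S_jW\|_{L^\infty}$ have $\ell^2$ norm $\lesssim A$. Expand each form as the telescoping sum of the differences of its values at $S_jW$ and $S_{j-1}W$. Every resulting term has an argument $\Delta_jW$, which we leave undifferentiated. Thus $g$ is a sum over $j$ of products $\Delta_jW\,\nabla S_{j'}W$, and $h^\pm$ is a sum of products $\Delta_jW\,\nabla S_{j'}W\,\nabla S_{j''}W$, with $j',j''\in\{j-1,j\}$. The $L^\infty$ bounds follow from the Cauchy--Schwarz inequality. The $j$th term of $g$ has frequency $\lesssim2^j$ and is bounded pointwise by $CA2^{j/2}|\Delta_jW|$. This gives the other two bounds.
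\end{proof}

\subsection{The critical norm of the Els\"asser variables}

\begin{lemma}\label{l:P}
We have $\|\nabla P\|_{L^\infty}\lesssim[W]^2$.
\end{lemma}

\begin{proof}
Let $\omega$ be the least concave majorant of $\omega_W$. It is comparable to $\omega_W$, because intrinsic and Euclidean distances are comparable. Extend $W$ to $\R^d$ with modulus of continuity $\lesssim\omega$, by McShane's formula. Fix $x_0\in\Omega$ and put
\[
F=(W^+-W^+(x_0))\otimes(W^--W^-(x_0)),
\]
so that $\Delta P=-\partial_i\partial_kF_{ik}$ in $\Omega$. Use a smooth dyadic partition of unity to split $F$ into pieces $F_r$ supported in $\{r/2\le|x-x_0|\le2r\}$, with $r\lesssim1$. Let $P_r=-\Delta^{-1}\partial_i\partial_kF_{r,ik}$. Since $W$ is smooth in $\overline\Omega$, the divergence of $\sum_{r'<r}F_{r'}$ tends to zero in $C^\epsilon(\Omega)$ as $r\to0$. So $\nabla P(x_0)=\sum_r\nabla P_r(x_0)$ by (E1).

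At distances $h\le r$, the modulus of continuity of $F_r$ is $\lesssim\omega(r)\omega(h)$. The corresponding solution on $\R^d$ is a sum of double Riesz transforms of $F_r$. It is therefore continuous and bounded by $C\omega(r)\int_0^r\omega(h)\,dh/h$. By the maximum principle, $P_r$ obeys the same bound. Since $P_r$ is harmonic in $\Omega(x_0,r/2)$, (E2) gives
\[
|\nabla P(x_0)|\lesssim\sum_{\substack{h\le r\\ \text{dyadic}}}\Big(\frac hr\Big)^{1/2}\,\frac{\omega(r)}{r^{1/2}}\,\frac{\omega(h)}{h^{1/2}}\lesssim\sum_r\frac{\omega(r)^2}r\lesssim[W]^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:A}
The quantity $\sup_{[0,T]}(A+\|\nabla P\|_{L^\infty})$ is bounded in terms of $K$, $A(0)$ and $\int_0^Tb$.
\end{proposition}

\begin{proof}
Consider an interval $[t_0,t_1]$ with $\int_{t_0}^{t_1}b\le\delta$, where $\delta$ is so small that the flows have Lipschitz constant at most $2$ there. Let $\Pi$ be the maximum of $\|\nabla P\|_{L^\infty}$ on this interval, and fix $t\in[t_0,t_1]$. Integrating \eqref{els} along the flows gives
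\[
\omega_{W(t)}(r)\lesssim\Pi\tau+\omega_{W(t-\tau)}(2r),\qquad 0\le\tau\le t-t_0 .
\]
Let $\tau(r)$ be the first $\tau\in[0,t-t_0]$ with $\Pi\tau\ge r\,b(t-\tau)$, and put $\tau(r)=t-t_0$ if there is none. In both cases
\[
\omega_{W(t)}(r)\lesssim\Pi\tau(r)+\omega_{W(t_0)}(2r).
\]
If $\tau<\tau(r)$, then $r>\Pi\tau/b(t-\tau)$. By Fubini's theorem,
\[
\int_0^\infty\tau(r)^2\,\frac{dr}{r^2}\le\int_0^{t-t_0}2\tau\,\frac{b(t-\tau)}{\Pi\tau}\,d\tau\le\frac{2\delta}\Pi .
\]
Hence $[W(t)]^2\lesssim[W(t_0)]^2+\delta\Pi$. Lemma \ref{l:P} lets us absorb the last term if $\delta=\delta(K)$ is small, so $\Pi+[W(t)]^2\lesssim[W(t_0)]^2$. We cover $[0,T]$ by at most $1+\delta^{-1}\int_0^Tb$ such intervals. Finally, $\|W(t)\|_{L^\infty}\lesssim\|W(0)\|_{L^\infty}+\int_0^t\|\nabla P\|_{L^\infty}$ by \eqref{els}, and $T\le\int_0^Tb$.
\end{proof}

\subsection{Derivatives along the magnetic field}

\begin{lemma}\label{l:bmo}
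We have $\|\cT g\|_{\bmo}\lesssim\|g\|_{L^\infty}$. If $\dv Z=0$, then
\[
\|\cT(F\cdot\nabla Z)\|_{\bmo}\lesssim\|F\|_{\bmo}\|\nabla Z\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The $L^2$ norms are bounded by (E1). Given $x$ and $r$, split $g$ into its restrictions to $\Omega(x,2r)$ and to the sets $\Omega(x,2^kr)\setminus\Omega(x,2^{k-1}r)$, $k\ge2$. Apply (E1) to each piece, followed by (E2) when $k\ge2$. This gives
\[
\osc(\cT g;x,r)\lesssim\sum_{k\ge1}2^{-k\epsilon}(2^kr)^{-d/2}\|g\|_{L^2(\Omega(x,2^kr))},
\]
and the first claim follows. For the second, let $\bar F$ be the mean of $F$ on $\Omega(x,r)$. Since $\dv(\bar F\cdot\nabla Z)=0$, we may take $g=(F-\bar F)\cdot\nabla Z$. Comparing means on consecutive balls shows that $(2^kr)^{-d/2}\|F-\bar F\|_{L^2(\Omega(x,2^kr))}\lesssim k\|F\|_{\bmo}$, so the series converges.
\end{proof}

\begin{proposition}\label{p:U}
On $[0,T]$ we have
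\[
\|U\|_{\bmo}\le C,\qquad \|\nabla D^\pm P\|_{L^\infty}+\|\nabla D^\pm\rho\|_{L^\infty}\le Cb\log\cM,
\]
where $C$ depends only on $s$, $K$, $A(0)$, $\|U(0)\|_{\bmo}$ and $\int_0^Tb$.
\end{proposition}

\begin{proof}
Apply Lemmas \ref{l:div} and \ref{l:bmo} to \eqref{DP}. By Proposition \ref{p:A} and (E4),
\begin{equation}\label{DPbmo}
\|\nabla D^\pm P\|_{\bmo}+\|\nabla D^\pm\rho\|_{\bmo}\le Cb\,(1+\|U\|_{\bmo}).
\end{equation}
Since $2\nabla_BP=D^+P-D^-P$, the last equation in \eqref{Ueq} gives the same bound for $\|D^\mp U^\pm\|_{\bmo}$. Composition with a bi-Lipschitz map is bounded on $\bmo$. Integrating along the flows, we obtain
\[
\|U(t)\|_{\bmo}\le C\|U(0)\|_{\bmo}+C\int_0^tb\,(1+\|U\|_{\bmo})\,dt',
\]
and Gronwall's inequality bounds $U$. Next, comparing means on consecutive balls gives the standard inequality
\[
\|f\|_{L^\infty}\lesssim\log(1/r)\|f\|_{\bmo}+r^\theta\|f\|_{C^\theta},\qquad 0<r\le\tfrac12 .
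\]
Take $r=\cM^{-3/\theta}$ and use \eqref{crude} and \eqref{DPbmo}.
\end{proof}

\subsection{The free surface}
Let $d_t$ be the geodesic distance on $\Gamma_t$. The next lemma does not use $K$-regularity.

\begin{lemma}\label{l:normal}
Suppose that $a\ge a_*>0$ on $[t-2\tau,t]$ and that $\beta:=\int_{t-2\tau}^tb\le\frac14$. If $x,x'\in\Gamma_t$ and $d_t(x,x')\le\tau^2$, then
\[
|n(x)-n(x')|\le C(1+a_*^{-1})\beta,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
For $0\le\tau_1,\tau_2\le\tau$, let $Z(\tau_1,\tau_2;x)$ be the position reached from $(t,x)$ by flowing backward for a time $\tau_1$ along $D^+$ and for a time $\tau_2$ along $D^-$. The two flows commute and preserve the moving surface. So \eqref{els} gives $\partial_{\tau_1}\partial_{\tau_2}Z=-\nabla P=an$ when $x\in\Gamma_t$. Thus
\[
Y(x):=Z(\tau,\tau;x)-Z(\tau,0;x)-Z(0,\tau;x)+x=\int_0^\tau\!\!\int_0^\tau an\,d\tau_1d\tau_2 .
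\]
The vector $-D^\pm n$ is the tangential part of $n_k\nabla W_k^\pm$, so $|D^\pm n|\le b$. The normals in the integral therefore differ from $n(x)$ by at most $\beta$. As $a\ge a_*$, it follows that
\[
|Y(x)|\ge\tfrac12a_*\tau^2,\qquad \Big|\frac{Y(x)}{|Y(x)|}-n(x)\Big|\le2\beta .
\]
On the other hand, $|\nabla_xZ-\id|\le e^\beta-1\le2\beta$, and the identity matrices cancel in $\nabla Y$. Hence $|Y(x)-Y(x')|\le6\beta\tau^2$. The three inequalities give the claim.
\end{proof}

\begin{proposition}\label{p:surf}
Suppose that $a\ge a_*$ on $[t_0,t_1]$ and $\int_{t_0}^{t_1}b\le\frac14$. Let $\overline\cM=\sup_{[t_0,t_1]}\cM$. Then
\[
\int_{t_0}^{t_1}\|\Gamma_t\|_{C^{3/2}}\,dt\lesssim_{a_*}\log\cM(t_0)+\log\overline\cM\int_{t_0}^{t_1}b\,dt .
\]
\end{proposition}

\begin{proof}
Let $o(t,\tau)$ be the supremum of $\tau^{-1}|n(x)-n(x')|$ over $d_t(x,x')\le\tau^2$. Then $\|\Gamma_t\|_{C^{3/2}}\lesssim1+\sup_\tau o(t,\tau)$, where $\tau\le1$ is dyadic. We claim that
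\begin{equation}\label{osc}
o(t,\tau)\lesssim\frac1\tau\int_{\max(t_0,t-2\tau)}^tb\,dt'+\min\Big(\cM(t_0),\frac1{t-t_0}\Big).
\end{equation}
If $2\tau\le t-t_0$, this is Lemma \ref{l:normal}. Otherwise, flow $x$ and $x'$ back to time $t_0$ along $D^+$. Each normal changes by at most $\int_{t_0}^tb$, and the distance at most doubles. At time $t_0$ the two normals differ by $\lesssim\min(\cM(t_0)\tau,1)$. This proves \eqref{osc}.

By \eqref{crude}, $o(t,\tau)\lesssim\tau^{2\theta}\overline\cM$. So $o(t,\tau)\lesssim1$ for all but $O(\log\overline\cM)$ dyadic values of $\tau$. For each remaining value, the first term in \eqref{osc} has time integral at most $2\int_{t_0}^{t_1}b$. The second term does not depend on $\tau$, and its integral is at most $1+\log\cM(t_0)$.
\end{proof}

\section{Higher energy bounds}\label{s:energy}

Let $N=N(s,d)$ be a large integer and put $\cM_B=\cM^N+\|U\|_{X^{s-1/2}}$.

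\begin{theorem}[Energy estimates]\label{t:energy}
Suppose that $a\ge a_*>0$ and $A\le A_*$ on $[0,T]$. Then, for $0\le t_0\le t\le T$,
\[
\cM(t)\le C\cM(t_0)\exp\Big(C\int_{t_0}^t\cB\Big),\qquad
\cM_B(t)\le C\cM_B(t_0)\exp\Big(C\int_{t_0}^t\cB\Big),
\]
where $C$ depends only on $s,K,a_*,A_*$.
\end{theorem}

In this section, constants may depend on $a_*$ and $A_*$. In particular $\|W\|_{C^{1/2}}+\|P\|_{C^1}\lesssim1$ by Lemma \ref{l:P}. Since $\cB\ge1$, it suffices to prove the theorem for $t-t_0\le\tau_*$, where $\tau_*>0$ depends on the same parameters as $C$. The general case follows by iteration.

\subsection{Coordinates}\label{ss:coord}
We use $\rho$ as the vertical coordinate. By \eqref{DP}, the transport fields will then be as regular as $W$. Write $y=(y',y_d)$ and $Q_r=(-r,r)^{d-1}\times(-r,0)$, and let $\Sigma_r$ be the top face of $Q_r$. Let $\delta=\delta(s,d)$ be small.

The function $\partial_t\rho$ is harmonic and equals $-v\cdot\nabla\rho$ on $\Gamma$, so it is bounded. The surface moves with bounded speed. Together with (E4), this shows that $\nabla\rho$ is uniformly continuous in $(t,x)$.

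Fix $x_0\in\Gamma_{t_0}$. Move $x_0$ to the origin, rotate $n(x_0)$ to $e_d$, and dilate space by a large fixed factor, rescaling $W$ and $P$ accordingly. If $\tau_*$ is small, then for $0\le t-t_0\le\tau_*$ and a constant multiple $\varrho$ of $\rho$ we have
\[
\Omega_t\cap(-9,9)^d=\{x_d<\eta(t,x')\},\qquad \|\eta\|_{C^1}+\|\nabla\varrho-e_d\|_{L^\infty}\le\delta\quad\text{in this cube}.
\]
Let $\Phi(t,y)=(y',y_d+\psi(t,y))$, $y\in Q_6$, be the inverse of $x\mapsto(x',\varrho(t,x))$. Then $\psi=\eta$ on $\Sigma_6$, $\|\psi\|_{C^1}\lesssim\delta$ and $\|\psi\|_{C^{1,\epsilon}}\lesssim1$.

We keep the same letter for a function and its composition with $\Phi$. From now on $\nabla$ is the gradient in $y$, and a superscript $x$ marks Eulerian derivatives. With $\cA=(\nabla\Phi)^{-1}$ and $J=\det\nabla\Phi$,
\[
\partial_i^x=\cA_{ki}\partial_k,\qquad J\dv^xF=\dv(J\cA F),\qquad D^\pm=\partial_t+V^\pm\cdot\nabla,\qquad V^\pm=\big((W^\pm)',D^\pm\varrho\big).
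\]
Thus $\Delta^xf=\dv^xg$ becomes $\dv(G\nabla f)=\dv(J\cA g)$, where $G=J\cA\cA^T$. Put $p=\nabla^xP$ and $\bn=(-\nabla'\eta,1)$. On $\Sigma_6$ we have $V_d^\pm=0$ and $p=-\fa\bn$, where $\fa=a/|\bn|\approx1$.

Away from the boundary we use full cubes of a smaller fixed size, rescaled in the same way. There $\Phi=\id$ and all terms on $\Sigma$ are absent. We fix a bounded number of charts such that the images of $Q_{1/2}\cup\Sigma_{1/2}$ cover $\overline\Omega_t$ throughout the time interval.

\begin{lemma}\label{l:chart}
On $Q_5$ we have
\begin{gather}
\|\psi\|_{X^{s+1/2}}+\|\cA\|_{X^{s-1/2}}\lesssim1+\|\Gamma\|_{X^s},\label{ch1}\\
\|W\|_{X^s}+\|V^\pm\|_{X^s}+\|P\|_{X^{s+1/2}}+\|p\|_{X^{s-1/2}}\lesssim\cM,\label{ch2}\\
\|V^\pm\|_{C^1}+\|(\nabla\psi,\cA,p)\|_{C^{1/2}}+\|(D^\pm\cA,D^\pm p)\|_{L^\infty}\lesssim\cB .\label{ch3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The chart.} Let $\vartheta\in C_c^\infty(\{|h|<\frac1{10}\})$ have integral one on $\R^{d-1}$, and define an auxiliary chart by
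\begin{equation}\label{Phi0}
\Phi_0(y)=\Big(y',\ y_d+\int\eta(y'+y_dh)\vartheta(h)\,dh\Big),\qquad y\in Q_8 .
\end{equation}
The map $\eta\mapsto\Phi_0-\id$ is bounded on $C^1$ and $C^{3/2}$. By Plancherel's theorem it is bounded from $X^\sigma$ to $X^{\sigma+1/2}$. Since $\Delta^x\varrho$ is a constant multiple of $\dv^x(x_de_d)$, Lemma \ref{l:ell} with $\alpha=1$ applies to $\varrho\circ\Phi_0$. It shows that $\Psi=(y',\varrho\circ\Phi_0)$ satisfies
\[
\|\Psi\|_{X^{s+1/2}(Q_7)}\lesssim1+\|\Gamma\|_{X^s},\qquad \|\Psi\|_{C^{3/2}(Q_7)}\lesssim1+\|\Gamma\|_{C^{3/2}}.
\]
By Lemma \ref{l:prod} and the chain rule, $\Phi=\Phi_0\circ\Psi^{-1}$ has the same bounds on $Q_6$. This gives the claims about $\psi$ and $\cA$, and the same bounds for $J$ and $G$ as for $\cA$. Now \eqref{comp} with $\alpha=\frac12$ gives $\|W\|_{X^s(Q_6)}\lesssim\cM$.

\emph{The pressure.} Take $g$ from Lemma \ref{l:div}. By Lemma \ref{l:prod}, with $\alpha=0$ in \eqref{comp}, we have $\|J\cA g\|_{X^{s-1/2}}\lesssim\cM$. Also $\|J\cA g\|_{C^{1/2}}\lesssim\cB$. Lemma \ref{l:ell} with $\alpha=1$ gives the bounds for $P$, and those for $p=\cA^T\nabla P$ follow.

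\emph{The transport fields.} We first show that $f=D^\pm\rho$ satisfies $\|f\|_{C^{1/2}(\Omega)}\lesssim1$. Let $x\in\Omega$, let $z\in\Gamma$ be a nearest boundary point, and put $r=|x-z|$. The function
\[
h=f-(W^\pm-W^\pm(z))\cdot\nabla^x\rho=\partial_t\rho+W^\pm(z)\cdot\nabla^x\rho
\]
is harmonic, and $|h|\lesssim|\cdot-z|^{1/2}$ on $\Gamma$. By the maximum principle and (E3), the same bound holds in $\Omega$. Hence $|f(x)|\lesssim r^{1/2}$. On $\Omega(x,r/2)$, interior estimates give $|\nabla^xh|\lesssim r^{-1/2}$ and $|(\nabla^x)^2\rho|\lesssim r^{-1}$. So the $C^{1/2}$ seminorm of $f$ on this ball is $\lesssim1$. These two facts give the claim.

By \eqref{DP}, $\dv(G\nabla V_d^\pm)=\dv(F(\nabla\psi)\nabla W)$ for a smooth function $F$. We have $\|F(\nabla\psi)\nabla W\|_{X^{s-1}}\lesssim\cM$ by \eqref{prod} with $\alpha=\frac12$. Lemma \ref{l:ell} with $\alpha=\frac12$ now gives $\|V_d^\pm\|_{X^s}\lesssim\cM$.

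The remaining bounds follow from the definition of $\cB$ and the identity $D^\pm\partial_i^xf=\partial_i^xD^\pm f-\partial_i^xW^\pm_l\,\partial_l^xf$, applied to $f=y_k$ and $f=P$.
\end{proof}

\subsection{Constructing the energy functional}
Fix an integer $m\ge s+3$. A \emph{dyadic family} is a sequence of operators
\begin{equation}\label{family}
L_j=2^{-j|\gamma|}\partial^\gamma I_j,\qquad I_jf(y)=\int f(y+2^{-j}h)\kappa(h)\,dh,\qquad |\gamma|\ge m,
\end{equation}
of one of two types. It is \emph{inward} if $\kappa\in C_c^\infty((-1,0)^d)$. It is \emph{tangential} if the integral is over $h\in\R^{d-1}\times\{0\}$, with $\kappa\in C_c^\infty((-1,0)^{d-1})$ and $\gamma_d=0$. In both cases $L_jf$ on $Q_3$ depends only on $f$ on $Q_4$, and $L_jf=O_\sigma(\|f\|_{X^\sigma})$ by \eqref{approx}. Tangential families also act on traces. We write
\[
\cR_j(f,g)=L_j(fg)-fL_jg-gL_jf .
\]

We prove the two estimates of Theorem \ref{t:energy} together, by considering two cases:
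\begin{align*}
\text{(I)}\qquad&(w^\pm,\pi,\xi)=(W^\pm,P,\Phi),&\sigma&=s,&\sM&=\cM;\\
\text{(II)}\qquad&(w^\pm,\pi,\xi)=(U^\pm,\nabla_BP,B),&\sigma&=s-\tfrac12,&\sM&=\cM_B .
\end{align*}
In both cases $\pi=0$ on $\Sigma_4$. Since $s-\frac12>\frac d2+\frac12$, interpolation and Young's inequality give, for large $N$,
\begin{equation}\label{Ulow}
\cM\|U\|_{C^{1/2}}\le\mu\|U\|_{X^{s-1/2}(\Omega)}+C_\mu\cM^N\qquad(\mu>0).
\end{equation}

\begin{lemma}\label{l:lin}
In both cases,
\begin{equation}\label{H0}
\|w\|_{X^\sigma(Q_4)}+\|(\pi,\xi)\|_{X^{\sigma+1/2}(Q_4)}\lesssim\sM .
\end{equation}
For every dyadic family we have, on $Q_3$,
\begin{align}
D^\mp L_jw^\pm+\nabla^xL_j\pi-p_k\nabla^xL_j\xi_k&=O_\sigma(\cB\sM),\label{H1}\\
\dv^xL_jw^\pm&=O_{\sigma-1/2}(\cB\sM).\label{H2}
\end{align}
For every tangential family we have, on $\Sigma_3$,
\begin{equation}\label{H3}
D^\pm(\bn\cdot L_j\xi)-\bn\cdot L_jw^\pm=O_\sigma(\cB\sM).
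\end{equation}
\end{lemma}

\begin{proof}
We use Lemmas \ref{l:chart} and \ref{l:comm}, and indicate the exponents $(\alpha,\beta)$ each time.

\emph{Case I.} The bound \eqref{H0} is contained in Lemma \ref{l:chart}. By \eqref{els} and \eqref{C2} with $(1,1)$,
\[
D^\mp L_jW^\pm+L_jp=-[L_j,V^\mp]\cdot\nabla W^\pm=O_s(\cB\cM).
\]
Applying $L_j$ to $\partial_kP=\partial_k\Phi\cdot p$ gives
\[
\partial_k\Phi\cdot L_jp=\partial_kL_jP-p\cdot\partial_kL_j\Phi-\cR_j(\partial_k\Phi,p).
\]
The last term is $O_s(\cB\cM)$ by \eqref{C1} with $(\frac12,\frac12)$. Multiplying by $\cA$ proves \eqref{H1}. Next, $\dv^xL_jW^\pm=-[L_j,\cA_{ki}]\partial_kW_i^\pm$, so \eqref{H2} follows from \eqref{C2} with $(\frac12,1)$. On $\Sigma_3$ we have $\bn\cdot L_j\Phi=L_j\eta$. Applying $L_j$ to the kinematic condition $D^\pm\eta=W_d^\pm$, we see that the left side of \eqref{H3} equals $-\cR_j((W^\pm)',\nabla'\eta)$. The trace theorem and \eqref{C1} with $(1,\frac12)$ give \eqref{H3}.

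\emph{Case II.} We take $N$ larger than all the fixed powers of $\cM$ that occur below, and recall that $\cB\lesssim\cM^3$. The bound for $U$ in \eqref{H0} follows from \eqref{comp} with $\alpha=0$. By \eqref{DP}, $\dv(G\nabla\pi)$ is the divergence of a polynomial in $J,\cA,W,\nabla W,p$. Since $X^{s-1}$ is an algebra, Lemma \ref{l:ell} and \eqref{crude} bound $\|\pi\|_{X^s(Q_4)}$ by a power of $\cM$. This proves \eqref{H0}.

Apply $L_j$ to the last equation in \eqref{Ueq}. The error $[L_j,V^\mp]\cdot\nabla U^\pm$ is $O_\sigma(\cB\cM_B)$ by \eqref{C2} with $(1,\frac12)$ and \eqref{Ulow}. The errors $[L_j,\cA]\nabla\pi$ and $[L_j,p\cA]\nabla B$ are $O_\sigma(\cM^N)$ by \eqref{C2} with $(\frac12,1)$. This proves \eqref{H1}. Next,
\begin{equation}\label{divU}
\dv^xL_jU^\pm=L_j(\partial_i^xB_k\,\partial^x_kW_i^\pm)-[L_j,\cA_{ki}]\partial_kU_i^\pm .
\end{equation}
The first term is $O_{s-1}(\cM^N)$. The second is $O_{s-1}(\cB\cM_B)$ by \eqref{C2} with $(\frac12,\frac12)$ and \eqref{Ulow}. This proves \eqref{H2}. Finally, since $D^\pm B=U^\pm$, the left side of \eqref{H3} equals
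\[
D^\pm\bn\cdot L_jB-\bn\cdot\big([L_j,(W^\pm)']\cdot\nabla'B\big).
\]
Here $|D^\pm\bn|\lesssim\cB$, because $D^\pm\partial_k\eta=\bn\cdot\partial_kW^\pm$. The trace theorem and \eqref{C2} with $(1,1)$ finish the proof.
\end{proof}

Let $\chi\in C_c^\infty((-3,3)^d)$ equal $1$ on $[-2,2]^d$. Consider the finitely many families whose kernels are tensor products of members of the set $\mathcal K$ in Lemma \ref{l:rec}, with $|\gamma|=m+1$ in the tangential case and $|\gamma|=m$ in the inward case. To each we associate an energy:
\begin{align*}
&\sum_\pm\int_{Q_3}\chi^2|L_jw^\pm|^2J\,dy+2\int_{\Sigma_3}\chi^2\fa\,(\bn\cdot L_j\xi)^2\,dy'&&\text{(tangential)},\\
&\sum_\pm\int_{Q_3}\chi^2\big|2^{-j}\curl^xL_jw^\pm\big|^2J\,dy&&\text{(inward)}.
\end{align*}
Let $E_j$ be the sum of these over all the families and charts, and set
\[
\cE=\sup_j\,2^{j\sigma}c_j^{-1}E_j^{1/2}.
\]
By \eqref{H0} and the trace theorem, $\cE\lesssim\sM$.

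\subsection{Coercivity}

\begin{lemma}\label{l:coer}
In case I, $\cM\lesssim1+\cE$. In case II, $\cM_B\lesssim\cM^N+\cE$.
\end{lemma}

\begin{proof}
Since $\cA$ is close to the identity, every vector field satisfies $|\partial_df|\lesssim|\nabla'f|+|\dv^xf|+|\curl^xf|$. By induction on the number of vertical derivatives,
\[
|\nabla^{m+1}f|\lesssim|(\nabla')^{m+1}f|+\sum_{|\gamma|=m}\big(|\dv^x\partial^\gamma f|+|\curl^x\partial^\gamma f|\big).
\]
Apply this on $Q_1$ to $f=2^{-j(m+1)}I_jw^\pm$, where $I_j$ has one of the chosen inward kernels. The first term is an average of vertical translates of tangential pieces $L_jw^\pm$ on $Q_2$, so it is $O_\sigma(\cE)$. So are the curl terms. Lemma \ref{l:rec} therefore gives the implication
\begin{equation}\label{recw}
\dv^xL_jw^\pm=O_{\sigma-1}(R)\ \text{ for the inward families}\quad\Longrightarrow\quad\|w\|_{X^\sigma(Q_1)}\lesssim\cE+R+\|w\|_{L^2(Q_2)}.
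\end{equation}

In case I, the boundary part of the energy and Lemma \ref{l:rec} give $\|\Gamma\|_{X^s}\lesssim1+\cE$. By \eqref{ch1} and \eqref{C2} with $(\alpha,\beta)=(\epsilon,\frac12)$, we may take $R=\|W\|_{X^{s-\epsilon}(Q_4)}+1+\cE$ in \eqref{recw}. Return to Eulerian coordinates by \eqref{comp} with $\alpha=\frac12$, and sum over the charts. Using \eqref{interp}, we obtain $\cM\lesssim\cE+\mu\cM+C_\mu$. It remains to take $\mu$ small.

In case II, the same commutator estimate in \eqref{divU} allows
\[
R=\|U\|_{X^{\sigma-\epsilon}(Q_4)}+\cM\|U\|_{C^{1/2}}+\cM^N .
\]
We return to Eulerian coordinates by \eqref{comp} with $\alpha=0$, and absorb the first two terms using \eqref{interp} and \eqref{Ulow}.
\end{proof}

\subsection{Energy propagation}

\begin{lemma}\label{l:prop}
Let $\varepsilon_j=c_j2^{-j\sigma}\sM$. Then $|\frac d{dt}E_j|\lesssim\cB\varepsilon_j^2$.
\end{lemma}

\begin{proof}
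We write $\simeq$ for equality up to $O(\cB\varepsilon_j^2)$. Since $W^\pm$ is divergence free and $V_d^\pm=0$ on $\Sigma_3$, we have $\frac d{dt}\int\chi^2fJ=\int D^\pm(\chi^2f)J$ for either sign. Also $|D^\pm\chi|\lesssim\cB$.

Consider a tangential family, and put $\zeta=\bn\cdot L_j\xi$. By \eqref{H0} and the trace theorem,
\begin{gather*}
\|L_jw\|_{L^2}+2^{j/2}\|L_j(\pi,\xi)\|_{L^2}+2^{-j/2}\|\nabla L_j\xi\|_{L^2}\lesssim\varepsilon_j\quad\text{on }Q_3,\\
2^{-j/2}\|L_jw\|_{L^2}+\|L_j\xi\|_{L^2}\lesssim\varepsilon_j\quad\text{on }\Sigma_3.
\end{gather*}
Define the good unknown $q=L_j\pi-S_jp\cdot L_j\xi$. By \eqref{ch3}, $|p-S_jp|+2^{-j}|\nabla S_jp|\lesssim2^{-j/2}\cB$. With \eqref{H1}, this gives
\[
\|q\|_{L^2(Q_3)}\lesssim2^{-j/2}\varepsilon_j,\qquad
\|D^\mp L_jw^\pm+\nabla^xq\|_{L^2(Q_3)}\lesssim\cB\varepsilon_j,\qquad
\|q-\fa\zeta\|_{L^2(\Sigma_3)}\lesssim2^{-j/2}\cB\varepsilon_j .
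\]
Integrating by parts, and using \eqref{H2} and then \eqref{H3}, we find
\[
\frac d{dt}\int\chi^2|L_jw^\pm|^2J\simeq-2\int\chi^2L_jw^\pm\cdot\nabla^xq\,J
\simeq-2\int_{\Sigma_3}\chi^2\fa\zeta\,\bn\cdot L_jw^\pm\simeq-2\int_{\Sigma_3}\chi^2\fa\zeta D^\pm\zeta .
\]
On the other hand, $2D_t=D^++D^-$, and $|D_t\fa|+|\nabla'v|\lesssim\cB$ by \eqref{ch3}. Hence
\[
\frac d{dt}\,2\int_{\Sigma_3}\chi^2\fa\zeta^2\simeq2\int_{\Sigma_3}\chi^2\fa\zeta\,(D^+\zeta+D^-\zeta).
\]
The main terms cancel in the sum.

Now consider an inward family. The operators $L_j^k=2^{-j}\partial_kL_j$ also form a dyadic family, and
\[
\big(2^{-j}\curl^xL_jw^\pm\big)_{il}=\cA_{ki}L_j^kw_l^\pm-\cA_{kl}L_j^kw_i^\pm .
\]
By \eqref{H1},
\[
D^\mp L_j^kw_l^\pm=-\cA_{k'l}H_{kk'}+O_\sigma(\cB\sM),\qquad H_{kk'}=2^{-j}\big(\partial_k\partial_{k'}L_j\pi-p\cdot\partial_k\partial_{k'}L_j\xi\big).
\]
The matrix $H$ is symmetric, so it cancels in the curl. Since $|D^\mp\cA|\lesssim\cB$, we get $D^\mp(2^{-j}\curl^xL_jw^\pm)=O_\sigma(\cB\sM)$, which suffices.
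\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
Integrate Lemma \ref{l:prop} and take the weighted supremum over $j$. This gives
\[
\cE(t)^2\lesssim\sM(t_0)^2+\int_{t_0}^t\cB\sM^2\,dt'.
\]
In case I, Lemma \ref{l:coer} and Gronwall's inequality give the estimate for $\cM$. This in turn bounds the term $\cM^N$ in case II, and Gronwall's inequality gives the estimate for $\cM_B$.
\end{proof}

\section{Continuation of smooth solutions}\label{s:cont}

\begin{proposition}\label{p:close}
Let $u$ be a smooth solution on $[0,T]$ with $K$-regular domains and $a\ge a_*>0$. For every envelope and every $t\le T$,
\[
\cM(t)\le\cM(0)^C,\qquad \cM_B(t)\le\cM(0)^C\cM_B(0).
\]
The constant $C$ depends only on $s,K,a_*$ and upper bounds for $A(0)$, $\|U(0)\|_{\bmo}$ and $\int_0^Tb$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:A}, $A$ is bounded, so Theorem \ref{t:energy} applies. By Proposition \ref{p:U},
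\[
\cB\le Cb\log\cM+\|\Gamma\|_{C^{3/2}}.
\]
Let $[t_0,t_1]$ be an interval with $\int_{t_0}^{t_1}b\le\delta\le\frac14$, and let $\overline\cM$ be the supremum of $\cM$ on it. Proposition \ref{p:surf} gives
\[
\int_{t_0}^{t_1}\cB\le C\log\cM(t_0)+C\delta\log\overline\cM .
\]
By Theorem \ref{t:energy}, $\log\overline\cM$ obeys a bound of the same form, with $C$ independent of $\delta$. For small $\delta$ we conclude that
\[
\log\overline\cM+\int_{t_0}^{t_1}\cB\le C\log\cM(t_0).
\]
A bounded number of such intervals covers $[0,T]$. Hence $\int_0^T\cB\le C\log\cM(0)$, and Theorem \ref{t:energy} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:apriori}]
Choose an envelope with $\sum c_j^2\lesssim1$ for which $\cM(0)\lesssim2+\|u(0)\|_{\mathcal X^s}$. If $\mathcal X^s=\bH^s$, choose it so that $\|U(0)\|_{X^{s-1/2}}$ obeys the same bound. Since $X^\sigma\subset H^\sigma$ for this envelope, Proposition \ref{p:close} gives the result.
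\end{proof}

\begin{proof}[Proof of Theorem \ref{t:break}]
Suppose that (a), (b) and (c) all fail, so that $a\ge a_*>0$ and $b\in L^p(0,T)$ for some $p>1$. Let $\varphi_t:\Omega_0\to\Omega_t$ be the flow of $v$. The matrices $\nabla\varphi_t$ and their inverses converge uniformly as $t\to T$. The function $v\circ\varphi_t$ has oscillation $O(b)$, and its $L^2$ norm is bounded by conservation of energy. Thus $\varphi_t$ converges in $C^1$.

The limit restricts to an immersion of $\Gamma_0$, which is injective because (a) fails. It is therefore an embedding. Consequently $d_t(x,x')\le C|x-x'|$ for nearby points of $\Gamma_t$, uniformly in $t<T$.

Since $\int_{t-2\tau}^tb\le C\tau^{1-1/p}$, Lemma \ref{l:normal} shows that $n$ is uniformly H\"older continuous up to time $T$, with exponent $\epsilon=\min(\frac14,\frac{p-1}{2p})$. In a cube of small fixed size centered at $x\in\Gamma_t$, a segment in the direction $n(x)$ can cross $\Gamma_t$ only outward. So $\Omega_t$ is a subgraph in this cube, and the domains are $K$-regular for a single $K$.

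Proposition \ref{p:close} now bounds all Sobolev norms on $[0,T)$. The time derivatives are bounded by the equations, so $u(t)$ converges to a smooth state with $a\ge a_*$. By (Q1), with the limiting surface as $\Gamma_*$, the solution extends past $T$. This is a contradiction.
\end{proof}

\section{Rough solutions and continuous dependence}\label{s:rough}

\subsection{Regularization of the data}
The Taylor sign condition is open under convergence in $\cH^s$. Indeed, the pressures are bounded in $C^{1+\theta}$ by (E1), so they converge in $C^1$ to the pressure of the limit.

\begin{lemma}\label{l:dense}
Smooth states are dense in $\cH^s$.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is smooth. Approximate $v$ and $B$ by smooth fields, and apply $\id-\cT$ to the first and the Leray projection to the second. Both projections are bounded on every $H^\sigma(\Omega)$, $\sigma\ge0$. It therefore suffices to approximate a given state by states with smooth boundary. Choose a square summable envelope for which it lies in $X^s$. In this proof, constants may depend on the state.

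Let $\eta=\eta_\Gamma$, and let $S_\ell^*$ be the mollifier on $\Gamma_*$ built from $S_\ell$ and a partition of unity. Put $\eta_\ell=S^*_\ell\eta-C2^{-\ell}$, with $C$ so large that $\Omega_\ell\subset\Omega$. Then
\[
\|\eta_\ell-\eta\|_{L^\infty}\lesssim2^{-\ell},\qquad \|\eta_\ell\|_{X^s}\lesssim1,\qquad \|\eta_\ell\|_{X^{s+1/2}}\lesssim2^{\ell/2}.
\]
Let $(F,f)$ and $(F_\ell,f_\ell)$ be the horizontal and vertical components of $B$ in collar coordinates, evaluated on $\Gamma$ and $\Gamma_\ell$. They are bounded in $X^{s-1/2}(\Gamma_*)\subset C^1$, and they differ by $O(2^{-\ell})$ in $L^\infty$. Tangency means that $f=F\cdot\nabla\eta$. Hence
\[
g_\ell:=f_\ell-F_\ell\cdot\nabla\eta_\ell=(f_\ell-S_\ell^*f)+(F-F_\ell)\cdot\nabla\eta_\ell+[S_\ell^*,F\cdot\nabla]\eta .
\]
It follows that
\begin{equation}\label{gl}
\|g_\ell\|_{L^\infty}\lesssim2^{-\ell},\qquad \|g_\ell\|_{X^{s-1/2}}\lesssim1 .
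\end{equation}
For the second term we used the product estimate. For the third, work in a chart and split off the paraproduct $T_F\nabla\eta$. The remainder $F\cdot\nabla\eta-T_F\nabla\eta$ is bounded in $X^{s-1/2}$, also with $S_\ell\eta$ in place of $\eta$. The commutator $[S_\ell,T_F\nabla]$ is uniformly of order zero, because $F$ is Lipschitz.

The normal component of $B$ on $\Gamma_\ell$ is $g_\ell$ times a smooth function of $(z,\eta_\ell,\nabla\eta_\ell)$. By the product estimate, multiplication by such a function preserves \eqref{gl}. Let $\phi_\ell$ be the harmonic function on $\Omega_\ell$ with mean zero and Neumann data $B\cdot n$. Interpolation in \eqref{gl} and the Schauder estimate for the Neumann problem \cite{Lie} give
\[
\|\phi_\ell\|_{C^{1,\epsilon}}\lesssim\|B\cdot n\|_{C^\epsilon(\Gamma_\ell)}\lesssim2^{-\ell/2}.
\]
The charts \eqref{Phi0} for $\Omega_\ell$ have $X^{s+1}$ norm $\lesssim2^{\ell/2}$. So Lemma \ref{l:ell} and \eqref{comp}, both with $\alpha=1$, give $\|\phi_\ell\|_{X^{s+1}(\Omega_\ell)}\lesssim1$. The triples $(v,B-\nabla\phi_\ell,\Gamma_\ell)$ satisfy the constraints, and they converge to the given state by (C).
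\end{proof}

\subsection{The limiting solution}

\begin{proposition}\label{p:local}
Let $u_0\in\cH^s$ with $\Gamma_0\in\Lambda(\delta')$, $\delta'<2\delta_*$. There is a unique solution in $C([0,T_0];\cH^s)$, where $T_0$ depends only on $\|u_0\|_{\cH^s}$, the initial lower bound for $a$, $\delta'$ and the collar. It depends continuously on $u_0$, and it is smooth if $u_0$ is.
\end{proposition}

\begin{proof}
\emph{Smooth data.} Let $a\ge2a_*$ initially. As long as $\Gamma_t\in2\Lambda_*$, $a\ge a_*$ and $\int_0^tb\le1$, Theorem \ref{t:apriori} bounds $\|u\|_{\cH^s}$ in terms of the stated parameters. By \eqref{crude}, so are $b$, $|D_ta|$, $|\partial_t\eta_\Gamma|$ and $\|\eta_\Gamma\|_{C^{3/2}}$ bounded. By interpolation, $\eta_\Gamma$ is H\"older continuous in time with values in $C^{1,\epsilon}$. All three conditions therefore persist, with a margin, for a uniform time $T_0$. Theorem \ref{t:apriori} also keeps the $\bH^s$ norm finite, so the smooth solution exists on $[0,T_0]$ by (Q1).

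\emph{Uniqueness.} We check that (Q2) applies to any solution in $C([0,T_0];\cH^s)$. Only the bound on $D^\pm P$ needs comment. Pull back the Dirichlet problem for $P$ to $\Omega_0$ by the flow of $W^\pm$. Its coefficients are Lipschitz in time with values in $L^\infty$. The computation of $D^\pm\Delta P$ in Section \ref{s:point} is valid, because $\nabla W$ is bounded and locally in $H^1$ in space-time. It shows that the right side is Lipschitz in time with values in $H^{-1}$. So the pulled back pressure is Lipschitz with values in $H_0^1$, and $D^\pm P\in H^1_0$ solves \eqref{DP} for almost every $t$. By (E1), it is bounded in $C^1$.

\emph{Existence.} Let $u_{0,\ell}\to u_0$ be smooth, as in Lemma \ref{l:dense}. A subsequence is bounded in $X^s$ for a square summable envelope. By Proposition \ref{p:close}, so are the solutions $u_\ell$ on $[0,T_0]$. By the equations, $W_\ell$ and $\eta_{\Gamma_\ell}$ are uniformly Lipschitz in space-time, so a further subsequence converges uniformly. The gradients and pressures converge too, and the limit $u$ is a solution. By (C), $u\in C([0,T_0];\cH^s)$ and $u_\ell(t_\ell)\to u(t)$ whenever $t_\ell\to t$. By uniqueness, the whole sequence converges.

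\emph{Continuity.} Now let $u_{0,\ell}\to u_0$ be arbitrary, let $t_\ell\to t$, and let $\tilde W$ extend $W(t)$. The quantity
\[
\mathsf d(u')=\|W'-\tilde W\|_{H^s(\Omega')}+\|\eta_{\Gamma'}-\eta_{\Gamma_t}\|_{H^s}
\]
is lower semicontinuous in the state $u'$. By the previous step we can choose smooth data $u'_{0,\ell}$ so close to $u_{0,\ell}$ that $u'_{0,\ell}\to u_0$ and $\mathsf d(u_\ell(t_\ell))\le\mathsf d(u'_\ell(t_\ell))+1/\ell$. The right side tends to zero, again by the previous step.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Finitely many applications of Proposition \ref{p:local} give the following stability property.
\begin{enumerate}
\item[(S)] If $u\in C([0,T_1];\cH^s)$ is a solution and $u_{0,\ell}\to u(0)$ in $\cH^s$, then for large $\ell$ the solutions $u_\ell$ exist on $[0,T_1]$ and converge to $u$. They are smooth if their data are.
\end{enumerate}

Let $\mathcal X^s=\cH^s$. Part (i) is contained in Proposition \ref{p:local}. For (ii), take smooth data $u_{0,\ell}\to u_0$ and fix $T_1<T$. By (S), for large $\ell$ the solution $u_\ell$ satisfies
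\[
\Gamma_{\ell,t}\in2\Lambda_*,\qquad a_\ell\ge\tfrac12a_*\quad\text{on }[0,T_1],\qquad \int_0^{T_1}b_\ell\le1+\int_0^Tb .
\]
Theorem \ref{t:apriori} bounds $u_\ell(T_1)$, and hence $u(T_1)$, in $\cH^s$ independently of $T_1$. The lifespan of the solution with data $u(T_1)$ is therefore bounded below. Taking $T_1$ close to $T$ extends $u$ to some $[0,T']$ with $T'>T$. Continuous dependence on $[0,T']$ is (S).

Now let $u_0\in\bH^s$, and let $[0,T']$ be any interval on which the $\cH^s$ solution exists. The smooth approximations in (Q3) are bounded in $\bH^s$, and they converge in $\cH^{s'}$ for $\frac d2+1<s'<s$. By (S) at the level $s'$, their solutions exist and converge on $[0,T']$. Theorem \ref{t:apriori} bounds them uniformly in $\bH^s$. By weak compactness, $u$ is bounded in $\bH^s$ on $[0,T']$. By uniqueness and (Q1), $u\in C([0,T'];\bH^s)$. Finitely many applications of (Q1) give continuous dependence in $\bH^s$ on $[0,T']$. This proves (i) and (ii) for $\bH^s$. \qed

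\appendix

\section{Product, commutator and elliptic estimates}\label{s:app}

These are versions of standard estimates in the spaces $X^\sigma$. All indices of these spaces are assumed to lie in $[\frac14,s+1]$, and $m\ge s+3$ is an integer. Lemmas \ref{l:prod} and \ref{l:comm} are proved on Euclidean space, and they pass to boxes and their faces by extension.

\begin{lemma}\label{l:prod}
Let $0\le\alpha\le1$. Then $\|fg\|_{X^\sigma}\lesssim\|f\|_{L^\infty}\|g\|_{X^\sigma}+\|g\|_{L^\infty}\|f\|_{X^\sigma}$, and
\begin{equation}\label{prod}
\|f\nabla g\|_{X^\sigma}\lesssim\|f\|_{L^\infty}\|g\|_{X^{\sigma+1}}+\|g\|_{C^\alpha}\|f\|_{X^{\sigma+1-\alpha}}.
\end{equation}
If $F$ is smooth and $F(0)=0$, then $\|F(f)\|_{X^\sigma}\le C(\|f\|_{L^\infty})\|f\|_{X^\sigma}$. If $\Phi=\id+\psi$ with $\|\nabla\psi\|_{L^\infty}$ small, then
\begin{equation}\label{comp}
\|f\circ\Phi^{\pm1}\|_{X^\sigma}\lesssim\|f\|_{X^\sigma}+\|f\|_{C^\alpha}\|\psi\|_{X^{\sigma+1-\alpha}}.
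\end{equation}
\end{lemma}

\begin{proof}
The product bounds follow from Bony's decomposition and $\|\nabla S_jg\|_{L^\infty}\lesssim2^{j(1-\alpha)}\|g\|_{C^\alpha}$. For $F(f)$, use $F(S_jf)$ in \eqref{approx} together with Moser's inequality in $H^m$. For \eqref{comp}, put $\Phi_j=\id+S_j\psi$ and $f_j=(S_jf)\circ\Phi_j^{\pm1}$. Then
\begin{align*}
\|f\circ\Phi^{\pm1}-f_j\|_{L^2}&\lesssim\|f-S_jf\|_{L^2}+\|\nabla S_jf\|_{L^\infty}\|\psi-S_j\psi\|_{L^2},\\
\|f_j\|_{H^m}&\lesssim\|S_jf\|_{H^m}+\|\nabla S_jf\|_{L^\infty}\|S_j\psi\|_{H^m}.
\end{align*}
The second line follows from the chain rule and the Gagliardo--Nirenberg inequality. Now apply \eqref{approx}.
\end{proof}

\begin{lemma}\label{l:comm}
For a dyadic family and $0\le\alpha,\beta\le1$,
\begin{align}
\cR_j(f,g)&=O_\sigma\big(\|f\|_{C^\alpha}\|g\|_{X^{\sigma-\alpha}}+\|g\|_{C^\beta}\|f\|_{X^{\sigma-\beta}}\big),\label{C1}\\
[L_j,f]\nabla g&=O_\sigma\big(\|f\|_{C^\alpha}\|g\|_{X^{\sigma+1-\alpha}}+\|g\|_{C^\beta}\|f\|_{X^{\sigma+1-\beta}}\big).\label{C2}
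\end{align}
\end{lemma}

\begin{proof}
The operator $L_j$ is convolution with a measure of mean zero and bounded mass, supported at scale $2^{-j}$. Hence
\begin{equation}\label{el1}
\|[L_j,f]g\|_{L^2}+\|\cR_j(f,g)\|_{L^2}\lesssim2^{-j\alpha}\|f\|_{C^\alpha}\|g\|_{L^2}.
\end{equation}
With $k=|\gamma|$ in \eqref{family}, we also have
\[
2^{jk}\cR_j(f,g)=I_j\big(\partial^\gamma(fg)-f\partial^\gamma g-g\partial^\gamma f\big)+[I_j,f]\partial^\gamma g+[I_j,g]\partial^\gamma f .
\]
If $f$ and $g$ have frequency $\lesssim2^j$, the Gagliardo--Nirenberg and Bernstein inequalities give
\begin{equation}\label{el2}
\|\cR_j(f,g)\|_{L^2}\lesssim2^{-jk}\big(\|\nabla f\|_{L^\infty}\|g\|_{H^{k-1}}+\|\nabla g\|_{L^\infty}\|f\|_{H^{k-1}}\big).
\end{equation}
Write $f_l=S_jf$ and $f_h=f-f_l$, and similarly for $g$. Then
\begin{align*}
\cR_j(f,g)&=\cR_j(f,g_h)+\cR_j(g_l,f_h)+\cR_j(f_l,g_l),\\
[L_j,f]\nabla g&=[L_j,f]\nabla g_h+\big([L_j,f_h]\nabla g_l+\nabla g_l\,L_jf_l\big)+\cR_j(f_l,\nabla g_l).
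\end{align*}
We bound the last term of each line by \eqref{el2}. The terms in parentheses have $L^2$ norm $\lesssim\|\nabla g_l\|_{L^\infty}(\|f_h\|_{L^2}+\|L_jf_l\|_{L^2})$. The other terms are bounded by \eqref{el1}. Both claims now follow from \eqref{approx}.
\end{proof}

\begin{lemma}\label{l:rec}
There is a finite set $\mathcal K\subset C_c^\infty(-1,0)$ with the following property. Suppose that $2^{-j(m+1)}\nabla^{m+1}I_jf=O_\sigma(M)$ on $Q_1$ whenever $\kappa$ is a tensor product of $d$ members of $\mathcal K$. Then
\[
\|f\|_{X^\sigma(Q_1)}\lesssim M+\|f\|_{L^2(Q_2)}.
\]
The same holds on $\Sigma_1$, with $d-1$ in place of $d$.
\end{lemma}

\begin{proof}
Choose $\phi\in C_c^\infty(-1,0)$ with integral one and vanishing moments of orders $1,\dots,m$. Then $2\phi(2\,\cdot)-\phi=\tilde\phi^{(m+1)}$ for some $\tilde\phi\in C_c^\infty(-1,0)$. Let $\mathcal K=\{\phi,2\phi(2\,\cdot),\tilde\phi\}$, and let $f_j=I_jf$ for the kernel $\phi\otimes\dots\otimes\phi$. Changing one tensor factor at a time, we write $f_{j+1}-f_j$ as a sum of $d$ terms covered by the hypothesis. Thus $f-f_j=O_\sigma(M)$ on $Q_1$. The hypothesis also bounds $\nabla^{m+1}f_j$, so \eqref{approx} applies.
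\end{proof}

\begin{lemma}\label{l:ell}
Let $4\le r<R\le8$ and $0\le\alpha\le1$. Suppose that $f,g,G$ are smooth on $\overline{Q_R}$, that $\dv(G\nabla f)=\dv g$, and that $\|G-\id\|_{L^\infty}$ is small in terms of $s$ and $d$. If $f=0$ on $\Sigma_R$, then
\begin{align*}
\|f\|_{X^{\sigma+1}(Q_r)}&\lesssim\|g\|_{X^\sigma}+\|f\|_{C^\alpha}\|G\|_{X^{\sigma+1-\alpha}},\\
\|f\|_{C^{3/2}(Q_r)}&\lesssim\|g\|_{C^{1/2}}+\|f\|_{C^1}\|G\|_{C^{1/2}},
\end{align*}
with the norms on the right taken on $Q_R$. The same holds on full cubes, without a boundary condition. If instead $e_d\cdot(G\nabla f-g)=h$ on $\Sigma_R$, the first estimate holds for $\sigma=s$ with the additional term $\|h\|_{X^{s-1/2}(\Sigma_R)}$.
\end{lemma}

\begin{proof}
Let $r<r'<R$, and let $\chi$ be a cutoff which equals $1$ on $Q_r$ and is supported in $(-r',r')^d$. On the half-space, $(\Delta-1)(\chi f)=\dv F+F_0$, where
\[
F=(\id-G)\nabla(\chi f)+\chi g+fG\nabla\chi,\qquad F_0=\nabla\chi\cdot(G\nabla f-g)-\chi f .
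\]
The boundary condition is $\chi f=0$ or $\partial_d(\chi f)-F_d=\chi h$. The constant coefficient estimates bound $\|\chi f\|_{X^{\sigma+1}}$ by $\|F\|_{X^\sigma}$, the stated norm of $h$, and a norm of $F_0$. For the last we may use $L^2$ if $\sigma\le\frac34$, and $X^{\sigma-1/2}$ otherwise. By \eqref{prod},
\[
\|(\id-G)\nabla(\chi f)\|_{X^\sigma}\le C\|G-\id\|_{L^\infty}\|\chi f\|_{X^{\sigma+1}}+C_\chi\|f\|_{C^\alpha}\|G\|_{X^{\sigma+1-\alpha}},
\]
and we absorb the first term. By Lemma \ref{l:prod}, the other terms are bounded by the desired right side plus $\|f\|_{H^1(Q_{r'})}$ if $\sigma\le\frac34$, or plus $\|f\|_{X^{\sigma+1/2}(Q_{r'})}$ if $\sigma>\frac34$. Caccioppoli's inequality handles the first case. The second follows by induction on $\sigma$ in steps of $\frac12$.

For the H\"older bound, use the Schauder estimate $\|\chi f\|_{C^{3/2}}\lesssim\|F\|_{C^{1/2}}+\|F_0\|_{L^\infty}$ and absorb in the same way.
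\end{proof}

\end{document}
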